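\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline\Omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[A Feller-type test with boundary degeneracy]{A Feller-type test for fully nonlinear local and nonlocal equations with boundary degeneracy}
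\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which parts of the boundary need a boundary condition for a fully nonlinear elliptic equation whose operator degenerates there. The operator may be local or nonlocal, need not be convex, and may degenerate at a rate that varies along the boundary. We call a boundary point accessible if an explicit integral over cones with vertex at that point converges. Assuming a boundary barrier and a Harnack-type condition on the rate, we prove that data can be omitted on a set exactly when its accessible part has zero nonlinear harmonic measure. This gives a necessary and sufficient condition for the Liouville property of elliptic and parabolic equations. We also show that vanishing viscosity approximations of the Dirichlet problem converge and retain the data only on the accessible set, and we answer a question of Liu and Zhanpeisov on the degenerate fractional Laplacian.
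\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide exactly when a fully nonlinear equation that degenerates at the boundary needs a boundary condition. We start from the work \cite{LZ} of Liu and Zhanpeisov on
\[
u+F(x,\nabla u,\nabla^2u)=0\quad\text{in $\Omega$.}
\]
Throughout, $\Omega\subset\R^n$ is a bounded domain of diameter $D$, and $d(x)=\dist(x,\R^n\setminus\Omega)$. Extending a linear theorem of Biagi and Punzo \cite{BiPu}, they prove under regularity assumptions that $u\equiv0$ is the only bounded solution if the second and first order parts of $F$ vanish at least like $d^2$ and $d$. For $u-d^\mu\Delta u=0$ this means $\mu\ge2$, which is sharp among powers of $d$. They ask for the critical exponent for $d^\mu(-\Delta)^s$, and whether the same picture holds for nonlocal operators.

Conditions of this kind require strong degeneracy at every boundary point, and they are far from necessary. In one dimension the exact answer is Feller's test \cite{Fe}: for $u-a(t)u''=0$, the endpoint $t=0$ needs a boundary condition if and only if $\int_0 t/a(t)\,dt<\infty$. In higher dimensions the points at which this integral converges can form a complicated set. We shall find out how small that set must be for a given nonlinear operator.

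We treat local and nonlocal equations together and write them as
\begin{equation}\label{eq}
u+F[u]=0\quad\text{in $\Omega$,}
\end{equation}
with $u$ extended by zero outside $\Omega$. On the domain we impose a corkscrew condition, which is weaker than the cone condition in \cite{LZ}.
\begin{enumerate}
\item[(A)] There is $c_0\in(0,1)$ such that every ball $B_r(\xi)$ with $\xi\in\pO$ and $0<r\le D$ contains a point $y$ with $d(y)\ge c_0r$.
\end{enumerate}

As in \cite{CS}, ellipticity is expressed through a class of linear operators. Fix $\sigma\in(0,2)$ and $\Lambda\ge1$. For each $x\in\Omega$ let $\cL_x$ be a nonempty family of operators
\[
\begin{aligned}
L\phi(x)={}&\tr(A\nabla^2\phi(x))+\la b,\nabla\phi(x)\ra\\
&+\int_{\R^n}\big(\phi(y)-\phi(x)-1_{\{|y-x|<d(x)/2\}}\la\nabla\phi(x),y-x\ra\big)k(y)\,dy,
\end{aligned}
\]
normalized at the scale $d(x)$ by
\begin{equation}\label{class}
0\le A\le\Lambda d(x)^2I,\qquad |b|\le\Lambda d(x),\qquad \beta1_\Omega(y)\le\frac{|x-y|^{n+\sigma}}{d(x)^\sigma}k(y)\le\Lambda\beta .
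\end{equation}
Here $\beta\in[0,1]$ may depend on $x$ and $L$, and $\beta=0$ gives a local operator. We call a positive $w\in C(\Omega)$ a \emph{Harnack weight} if for every $R\ge1$ there is $C_R$ such that
\[
w(x)\le C_Rw(y)\quad\text{whenever } |x-y|\le R\min\{d(x),d(y)\}.
\]
In a Lipschitz domain this only says that $w$ is comparable to $w(x)$ on $B_{d(x)/2}(x)$, uniformly in $x$. Our assumptions on the operator are the following.
\begin{enumerate}
\item[(F1)] (Ellipticity) $F[0]=0$, and there is a positive $\tau\in C(\Omega)$ such that for all $x\in\Omega$ and all test functions $\phi,\psi$,
\[
\tau(x)\big(F[\phi+\psi](x)-F[\phi](x)\big)\le\sup_{L\in\cL_x}\big(-L\psi(x)\big).
\]
\item[(F2)] (Degeneracy) $\tau$ is a Harnack weight.
\item[(F3)] (Barrier) There are $\theta,c>0$, $\delta_0\in(0,D]$ and a function $\rho$, of class $C^2$ in $\Omega$ and comparable to $d^\theta$ in $\R^n$, such that $L\rho(x)\le-c\rho(x)$ for all $L\in\cL_x$ when $0<d(x)<\delta_0$.
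\end{enumerate}
The basic example is $F[u]=a(x)G(x,\nabla^2u)$, where $G$ is uniformly elliptic, $G(x,0)=0$ and $a$ is a Harnack weight. Then $\tau=d^2/a$, and (F3) holds in every Lipschitz domain. In general we assume neither convexity nor uniform ellipticity, and $F$ need not be continuous in $x$. Condition (F3) is a version of Ancona's strong barrier \cite{An1}. For local operators in smooth domains it follows from a strict Fichera inequality; see Lemma~\ref{lem barrier}.

Two notions enter the result. For $x\in\R^n$ and a Borel function $m\ge0$ on $\Omega$, put
\[
\Gamma_R(x)=\{z\in\Omega:|x-z|<Rd(z)\},\qquad S^m_R(x)=\int_{\Gamma_R(x)}\frac{m(z)}{d(z)^n}\,dz,
\]
and let $\A(m)=\{\xi\in\pO: S^m_R(\xi)<\infty\text{ for every }R\}$. The \emph{accessible set} is $\A=\A(\tau)$. In the basic example, if $\nu$ is the axis of an interior cone at $\xi$, then
\begin{equation}\label{feller}
\xi\in\A\quad\Longleftrightarrow\quad\int_0\frac{t}{a(\xi+t\nu)}\,dt<\infty .
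\end{equation}

Next, write $h^*(\xi)=\limsup_{\Omega\ni x\to\xi}h(x)$. A set $E\subset\pO$ is \emph{$F$-null} if every bounded subsolution of $F[h]=0$ with $h^*\le0$ on $\pO\setminus E$ satisfies $h^*\le0$ on all of $\pO$. This is the usual nonlinear substitute for zero inner harmonic measure. It is unchanged when $F$ is multiplied by a positive function, so in the basic example it depends only on $G$, while $\A$ depends only on $a$.

\begin{thm}[Feller-type test]\label{thm main}
Assume (A) and (F1)--(F3). For every set $E\subset\pO$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every bounded subsolution of \eqref{eq} with $u^*\le0$ on $\pO\setminus E$ is nonpositive.
\item[(ii)] The set $E\cap\A$ is $F$-null.
\end{enumerate}
\end{thm}

We say that \eqref{eq} has the \emph{Liouville property} if all bounded subsolutions are nonpositive and all bounded supersolutions are nonnegative; Remark~\ref{rmk solutions} relates this to solutions. The operator $\tilde F[\phi]=-F[-\phi]$ satisfies the same assumptions as $F$. Taking $E=\pO$, we see that \emph{the Liouville property holds if and only if $\A$ is null for both $F$ and $\tilde F$.} Every closed subset of $\pO$ is the accessible set of some coefficient $a$, so the reference to null sets cannot be avoided. Nor can (F3) be dropped. Both facts are shown in Section~\ref{sec example}.

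Let us explain the proof. Heuristically, $\tau(x)$ is the time that the underlying controlled process needs to cross $B_{d(x)/2}(x)$, and $S_R^\tau(\xi)$ is the time it needs to reach $\xi$. The linear theory makes this precise with Green functions, Martin kernels and the additivity of harmonic measure, none of which is available here. Our main observation is that the cone integral, regarded as a function of its vertex, can be corrected to give two Lyapunov functions that work for all $L\in\cL_x$ at once. The first turns subsolutions of \eqref{eq} into subsolutions of $F=0$ that vanish off $\A$. The second goes in the opposite direction. To keep it bounded we restrict it to a sawtooth region, as in the local Fatou theorem \cite{St}, over a compact set supplied by Baire's theorem.

The test also identifies the boundary data that survive when the degeneracy is regularized. Let $\M^+(X)$ and $\M^-(X)$ be the supremum and infimum of $\tr(AX)$ over $\lambda I\le A\le\Lambda I$. We call $G$ uniformly elliptic if $-\M^+(Y)\le G(X+Y)-G(X)\le-\M^-(Y)$. A point $\xi\in\pO$ is \emph{uniformly accessible} if, for every $R$,
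\[
\sup_{\zeta\in\pO}\int_{\Gamma_R(\zeta)\cap B_r(\xi)}\tau\,d^{-n}\,dz\to0\quad\text{as $r\to0$.}
\]

\begin{thm}[Degenerate Dirichlet problem]\label{thm dirichlet}
Let $\Omega$ be a bounded Lipschitz domain, $G$ a uniformly elliptic operator with $G(0)=0$, and $a$ a Harnack weight. Fix $f\in C(\Oba)$. For $g\in C(\pO)$, the solutions $u_\delta\in C(\Oba)$ of
\[
u+(a+\delta)G(\nabla^2u)=f\ \text{ in $\Omega$},\qquad u=g\ \text{ on $\pO$}
\]
converge locally uniformly as $\delta\to0$ to a bounded solution $u_g$ of $u+aG(\nabla^2u)=f$. Moreover:
\begin{enumerate}
\item[1)] If $\A\cap\{g>g'\}$ is null for $-\M^+$, then $u_g\le u_{g'}$. In particular, $u_g$ depends only on $g|_\A$.
\item[2)] If $f=0$ and $g\ge0$, then $u_g\equiv0$ if and only if $\A\cap\{g>0\}$ is $G$-null.
\item[3)] $u_g(x)\to g(\xi)$ as $x\to\xi$ at every uniformly accessible $\xi$. If all points of $\A$ are uniformly accessible, then $u_g$ is the only bounded solution that attains $g$ on $\A$.
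\end{enumerate}
\end{thm}

The answer to the question in \cite{LZ} depends on which fractional Laplacian is meant. We write $(-\Delta)^s_\Omega$ for the regional operator, in which the integral is taken over $\Omega$ only.

\begin{thm}[Degenerate fractional Laplacians]\label{thm frac}
Let $n\ge2$ and $0<s<1$.
\begin{enumerate}
\item[1)] Let $s>1/2$, let $\Omega$ be of class $C^2$ with inner normal $\nu$, and let $a$ be a Harnack weight. Then $u+a(-\Delta)^s_\Omega u=0$ has the Liouville property if and only if
\[
\int_0\frac{t^{2s-1}}{a(\xi+t\nu(\xi))}\,dt=\infty\quad\text{for $\cH^{n-1}$-almost every $\xi\in\pO$.}
\]
For $a=d^\mu$ this means $\mu\ge2s$.
\item[2)] For $\mu\ge2s$, the equation $u+d^\mu(-\Delta)^su=0$ with $u=0$ outside $\Omega$ has the Liouville property in every domain satisfying (A). There is such a domain in which it fails for all $\mu<2s$. In a Lipschitz domain it holds for every $\mu\in\R$.
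\end{enumerate}
\end{thm}

Section~\ref{sec barrier} constructs the Lyapunov functions. Section~\ref{sec liouville} proves Theorems~\ref{thm main} and~\ref{thm dirichlet}, and weakens (F2) for uniformly elliptic operators. Section~\ref{sec parabolic} shows that the same test governs parabolic equations. Section~\ref{sec example} contains examples and the proof of Theorem~\ref{thm frac}.

We close with a comparison with earlier work.

(1) The classification of boundary points by Keldysh and Fichera \cite{OR}, and its viscosity counterpart \cite{BaBu}, rest on pointwise inequalities for regular coefficients. Lyapunov functions go back to Khas'minskii \cite{Kh} and give sufficient conditions for uniqueness in \cite{PPT,BCR}. Mari and Pessoa \cite{MP} show for a large class of fully nonlinear equations that the existence of such functions is also necessary. Theorem~\ref{thm main} replaces the search for a Lyapunov function by an integral test and the potential theory of the nondegenerate operator.

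(2) The closest results concern $\Delta u=Qu$. Grigor'yan and Hansen \cite{GH} characterize its Liouville property through Green potentials. For $0\le Q\le Cd^{-2}$ in a Lipschitz domain, Ancona \cite[Theorem 1.3]{An2} characterizes almost everywhere fine regularity of boundary points by a cone integral. Our test is modeled on his, and its case $F=-a\Delta$ is essentially contained there. We know of no earlier exact criterion of this type for fully nonlinear operators, local or nonlocal.

(3) Fractional Schr\"odinger equations with potentials $Q\ge cd^{-2s}$ in smooth domains are studied in \cite{DGV}. Part 2) of Theorem~\ref{thm frac} is elementary. It reflects the known fact that a stable process leaves a Lipschitz domain by a jump \cite{Bo}, but may hit the boundary of a rougher one \cite{Wu}.

\section{Barriers and accessible points}\label{sec barrier}

A \emph{test function} at $x\in\Omega$ is a Borel function $\phi:\R^n\to\R$ that is $C^2$ near $x$ and satisfies $(1+|y|)^{-n-\sigma}\phi\in L^1(\R^n)$. It \emph{touches} $u$ at $x$ if $\phi\ge u$ in $\R^n$ and $\phi(x)=u(x)$.

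\begin{defi}\label{def}
Let $\alpha\in\{0,1\}$. A bounded function $u$, upper semicontinuous in $\Omega$ and zero outside $\Omega$, is a subsolution of $\alpha u+F[u]=0$ if
\[
\alpha u(x)+F[\phi](x)\le0
\]
whenever a test function $\phi$ touches $u$ at $x\in\Omega$. It is a supersolution if instead $-u$ is a subsolution for $\tilde F$, and a solution if it is both.
\end{defi}

For local operators this is the definition in \cite{CIL}, and the values outside $\Omega$ play no role. By (F1), adding a constant to $\phi$ does not change $F[\phi]$. In particular $F$ vanishes on constants.

In this section we assume (A), (F1) and (F3). Inequalities involving $L$ are meant for all $L\in\cL_x$, with constants $c,C>0$ independent of $x$ and $L$. We write $\la m\ra(x)$ for the mean of $m$ over $B_{d(x)/2}(x)$. We often use that $L\phi(x)\ge0$ if $\phi$ has a global minimum at $x$.

\begin{lem}[Truncation]\label{lem trunc}
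Let $u$ be a subsolution of $\alpha u+F[u]=0$. Let $V$ be a test function at every point of $\Omega$, bounded below, and nonnegative outside $\Omega$. Suppose that $\phi$ touches $v=(u-V)_+$ at $x\in\Omega$. If $v(x)=0$, then $F[\phi](x)\le0$. If $v(x)>0$, then
\[
\tau(x)F[\phi](x)\le-\alpha\tau(x)u(x)+\sup_{L\in\cL_x}LV(x).
\]
\end{lem}
\begin{proof}
In the first case $\phi$ has a global minimum at $x$, and we compare $F[\phi]$ with $F[0]$ by (F1). In the second, $\phi+V$ touches $u$ at $x$, and we compare $F[\phi]$ with $F[\phi+V]$.
\end{proof}

Fix $\omega\in C^\infty(\R^n;[0,1])$ with $\omega=0$ in $B_{1/2}(0)$ and $\omega=1$ outside $B_1(0)$. Put $\omega_{z,r}=\omega((\cdot-z)/r)$ and $\gamma=\frac12\min\{\sigma,1\}$. Then
\begin{equation}\label{cutoff}
|L\omega_{z,r}(x)|\le C(d(x)/r)^\gamma\quad\text{if }0<d(x)\le3r.
\end{equation}
Indeed, by \eqref{class} and Taylor's formula, the local terms and the integral over $B_{d(x)/2}(x)$ are at most $Cd(x)/r$ in modulus. In the remaining integral we use $|\omega_{z,r}(y)-\omega_{z,r}(x)|\le C(|y-x|/r)^\gamma$ and $\gamma<\sigma$.

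By concavity, $L\rho^t\le t\rho^{t-1}L\rho$ for $0<t<1$. We may therefore assume $\theta<\gamma$ in (F3). For $0<r\le\delta_0$ define
\[
V_{z,r}=\omega_{z,r}+C_1r^{-\theta}\rho .
\]
By \eqref{cutoff} and (F3), we can fix $C_1$ so large that
\begin{equation}\label{V}
V_{z,r}\ge1\ \text{ outside }B_r(z)\cap\{d<r\},\qquad LV_{z,r}\le-(d/r)^\theta\ \text{ in }\{0<d<r\}.
\end{equation}

\begin{lem}[Boundary decay]\label{lem decay}
Let $0\le h\le M$ with $M>0$.
\begin{enumerate}
\item[1)] If $h$ is a subsolution of $F=0$ at the points of $\Omega\cap B_r(z)$, where $r\le\delta_0$, and $h^*=0$ on $\pO\cap B_r(z)$, then $h\le MV_{z,r}$.
\item[2)] If $h$ is a subsolution in $\Omega$ and $h^*=0$ outside a nonempty compact set $K\subset\pO$, then $\dist(x,K)\le R_1d(x)$ wherever $h(x)>M/2$. The constant $R_1$ is independent of $h$, $M$ and $K$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $(h-MV_{z,r})_+$ tends to zero at $\pO$. If it were not zero, it would have a positive maximum at a point of $B_r(z)\cap\{0<d<r\}$. Touching it there by a constant contradicts Lemma~\ref{lem trunc} and \eqref{V}. For 2), apply 1) with $z=x$ and $r=\delta_0\dist(x,K)/D$ to get $h(x)\le CM(d(x)/\dist(x,K))^\theta$.
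\end{proof}

By Fatou's lemma, each $S_R^m$ is lower semicontinuous in $\R^n$. For Harnack weights the aperture $R$ is immaterial. Put $R_0=5/c_0$ and $r_j=2^{-j}D$. For $\xi\in\pO$ choose $\xi_j\in B_{r_j}(\xi)$ with $d(\xi_j)\ge c_0r_j$.

\begin{lem}[Change of aperture]\label{lem cone}
Let $w$ be a Harnack weight and $R\ge R_0$. For $\xi\in\pO$, the integral $S_R^w(\xi)$ is comparable to $\sum_{j\ge0}w(\xi_j)$. If $w\le1$, then also $S_R^w\le C(S^w_{R_0}+1)$ in $\R^n$.
\end{lem}
\begin{proof}
Let $\xi$ be a point of $\pO$ nearest to $x$, and $t=|x-\xi|$. Split $\Gamma_R(x)$ into the layers $r_{j+1}<d\le r_j$. If $r_j\ge t$, the $j$th layer contributes at most $Cw(\xi_j)$ to $S^w_R(x)$. For the same $j$, the ball $B_{c_0r_j/2}(\xi_j)$ lies in $\Gamma_{R_0}(x)$ and contributes at least $cw(\xi_j)$. These balls have bounded overlap. If $r_j<t$, the layer is empty unless $t<(R+1)r_j$. There are boundedly many such layers, and each contributes at most $C\sup w$.
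\end{proof}

This proves \eqref{feller}. It also shows that under (F2),
\begin{equation}\label{trunc A}
\A=\A(\min\{\tau,1\}).
\end{equation}

We now construct the Lyapunov functions. Fix $R_2\ge8R_0$ so large that $V_{z,R_2d(z)}\le1/2$ in $B_{4R_0d(z)}(z)$ for all $z$ in the strip
\[
\Omega'=\{0<d<\delta_1\},\qquad\delta_1=\delta_0/R_2 .
\]
For $z\in\Omega'$ put $\psi_z=(1-V_{z,R_2d(z)})_+^3$. For a locally bounded Borel function $m\ge0$ on $\Omega$, define
\[
\Psi_m(x)=\int_{\Omega'}\psi_z(x)\frac{m(z)}{d(z)^n}\,dz .
\]
By (A) and the Lebesgue density theorem, $|\pO|=0$. We redefine $\Psi_m$, and the similar integrals below, to be zero on $\pO$.

\begin{prop}[Lyapunov functions]\label{prop lyap}
\leavevmode
\begin{enumerate}
\item[1)] We have $\Psi_m\in C^2(\Omega)$ and $0\le\Psi_m\le S^m_{R_2}$. If $m$ or $\Psi_m$ is bounded, then $\Psi_m$ is a test function at every point of $\Omega$, and
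\[
L\Psi_m(x)\ge c\la m\ra(x)\quad\text{when }0<d(x)<\delta_1/2 .
\]
\item[2)] For every Harnack weight $w\le1$ there is $\Phi\ge0$, a test function at every point of $\Omega$, such that
\[
\Phi\ge\tfrac12S^w_{R_0}\quad\text{and}\quad L\Phi\le Cw\quad\text{in $\Omega$.}
\]
\end{enumerate}
\end{prop}
\begin{proof}
1) By \eqref{V}, $0\le\psi_z\le1$ and $\psi_z=0$ outside $B_{R_2d(z)}(z)$. Hence $\Psi_m\le S_{R_2}^m$ and $\|\Psi_m\|_{L^1}\le C\|m\|_{L^1}$. For $x$ in a compact subset of $\Omega$, only points $z$ in a compact subset of $\Omega$ contribute, so $\Psi_m\in C^2(\Omega)$. By Tonelli's theorem we may apply $L$ under the integral.

Write $V=V_{z,R_2d(z)}$. Since $t\mapsto(1-t)_+^3$ is convex, $L\psi_z\ge-3(1-V)_+^2LV$. By \eqref{V} and the choice of $R_2$, the right side is nonnegative, and it is at least $c(d(x)/d(z))^\theta$ at $x$ if $z\in\Gamma_{4R_0}(x)$. With $\Gamma'(x)=\Gamma_{4R_0}(x)\cap\Omega'$, we obtain
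\begin{equation}\label{LPsi}
L\Psi_m(x)\ge c\int_{\Gamma'(x)}\Big(\frac{d(x)}{d(z)}\Big)^\theta\frac{m(z)}{d(z)^n}\,dz\quad\text{for all $x\in\Omega$.}
\end{equation}
If $d(x)<\delta_1/2$, then $\Gamma'(x)$ contains $B_{d(x)/2}(x)$. This proves 1).

2) Let $\phi_z=1-\omega_{z,2R_0d(z)}$, and consider the smoothed cone integral
\[
\hat S(x)=\int_{\Omega'}\phi_z(x)\frac{w(z)}{d(z)^n}\,dz .
\]
As above, $\hat S\in C^2(\Omega)\cap L^1(\R^n)$. Also $\hat S\ge S^w_{R_0}-C$ off $\pO$.

Fix $x\in\Omega$ and $L\in\cL_x$. If $z\in\Gamma'(x)$, then \eqref{cutoff} gives $L\phi_z(x)\le C(d(x)/d(z))^\gamma$. If $z\in\Omega'\setminus\Gamma'(x)$, then $|x-z|\ge d(x)/2$, and the support of $\phi_z$ is at distance at least $|x-z|/2$ from $x$. The two bounds on $k$ in \eqref{class} then give
\[
L\phi_z(x)=\int\phi_zk\,dy\le C\beta\frac{d(x)^\sigma d(z)^n}{|x-z|^{n+\sigma}}\le Cd(z)^nk(z).
\]
Therefore
\begin{equation}\label{LS}
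L\hat S(x)\le C\int_{\Gamma'(x)}\Big(\frac{d(x)}{d(z)}\Big)^\gamma\frac{w(z)}{d(z)^n}\,dz+CJ,\qquad J=\int_{\Omega\setminus B_{d(x)/2}(x)}wk\,dy .
\end{equation}
Neither term on the right is in general bounded by a multiple of $w(x)$. We cancel them separately.

By Lemma~\ref{lem cone}, we can fix $\kappa>0$ with $\kappa\Psi_w\le\frac12(S^w_{R_0}+1)$. From \eqref{LPsi} and \eqref{LS},
\[
L(\hat S-\kappa\Psi_w)(x)\le\int_{\Gamma'(x)}\Big[C\Big(\frac{d(x)}{d(z)}\Big)^\gamma-c\kappa\Big(\frac{d(x)}{d(z)}\Big)^\theta\Big]\frac{w(z)}{d(z)^n}\,dz+CJ .
\]
Since $\theta<\gamma$, the bracket is negative unless $d(z)\le Cd(x)$. For the remaining $z\in\Gamma'(x)$, the distances $d(z)$ and $d(x)$ are comparable and $|x-z|\le Cd(x)$, so $w(z)\le Cw(x)$. Thus
\[
L(\hat S-\kappa\Psi_w)(x)\le Cw(x)+CJ .
\]

To cancel $J$, let $\hat w=\int_\Omega(1-\omega_{z,d(z)/2})\,w(z)d(z)^{-n}dz$. This function vanishes outside $\Omega$. In $\Omega$ it is smooth and comparable to $w$, with $d|\nabla\hat w|+d^2|\nabla^2\hat w|\le Cw$. Splitting the integral in $L$ at $|y-x|=d(x)/2$, we find
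\[
L\hat w(x)\ge cJ-Cw(x).
\]
Hence $\Phi=\hat S-\kappa\Psi_w-C_2\hat w+C_3$ has the required properties if first $C_2$ and then $C_3$ is chosen large.
\end{proof}

\section{Liouville-type theorems}\label{sec liouville}

We prove the two implications of Theorem~\ref{thm main} in a form that does not require (F2). Both propositions assume (A), (F1) and (F3), and $U$ denotes a bounded Borel function on $\R^n$ of class $C^2$ in $\Omega$.

\subsection{Nonexistence of positive subsolutions}

\begin{prop}\label{prop non}
Let $w\le1$ be a Harnack weight, and suppose that $LU\ge w-C\tau$ in $\Omega$ for some $U$. If $E\cap\A(w)$ is $F$-null, then statement (i) of Theorem~\ref{thm main} holds.
\end{prop}
\begin{proof}
Let $u$ be a bounded subsolution of \eqref{eq} with $u^*\le0$ on $\pO\setminus E$, and suppose that $M=\sup u>0$. Take $\Phi$ from Proposition~\ref{prop lyap}. After adding a multiple of $\sup U-U$ to it, we have $\Phi\ge\frac12S^w_{R_0}$ and $L\Phi\le C\tau$ in $\Omega$. Set
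\[
h=(u-M/2-\vep\Phi)_+ .
\]
For small $\vep>0$ we have $h\not\equiv0$. Moreover, by Lemma~\ref{lem trunc}, any $\phi$ touching $h$ at a point where $h>0$ satisfies there
\[
F[\phi]\le-M/2+C\vep<0 .
\]
So $h$ is a subsolution of $F=0$ without a positive interior maximum. It follows that $h^*>0$ somewhere on $\pO$.

On the other hand, $h^*=0$ on $\pO\setminus E$ because $h\le u_+$. If $\xi\in\pO\setminus\A(w)$, then $S^w_{R_0}(\xi)=\infty$ by Lemma~\ref{lem cone}. Lower semicontinuity gives $\Phi(x)\to\infty$ as $\Omega\ni x\to\xi$, so $h^*(\xi)=0$. Thus $E\cap\A(w)$ is not $F$-null.
\end{proof}

\begin{rmk}\label{rmk nobarrier}
If $\inf\tau>0$, the Liouville property holds without (F3). Indeed, for $w=1$ and any $\delta_1>0$ the right side of \eqref{LS} is bounded, and $\hat S\to\infty$ at $\pO$. We can therefore use $\hat S$ in place of $\Phi$.
\end{rmk}

\subsection{Existence of positive subsolutions}

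\begin{prop}\label{prop ex}
Let $m\ge0$ be Borel and locally bounded in $\Omega$, and suppose that $LU\ge\tau-C\la m\ra$ in $\Omega$ for some $U$. If $E\cap\A(m)$ is not $F$-null, then statement (i) of Theorem~\ref{thm main} fails.
\end{prop}
\begin{proof}
Take a subsolution $h$ of $F=0$ with $h^*\le0$ outside $E\cap\A(m)$ and $h^*>0$ somewhere. Replacing $h$ by $(h-t)_+$ for a small $t>0$, we may assume that $h\ge0$ and that the closure $Z$ of $\{h^*>0\}$ is a nonempty compact subset of $E\cap\A(m)$.

We first localize. Put $R_3=2R_1+2$ and $R=2R_2+R_3$. The closed sets $\{S^m_R\le N\}$, $N\in\mathbb N$, cover $Z$. By Baire's theorem one of them contains a nonempty relatively open subset of $Z$, and this subset meets $\{h^*>0\}$. So there are $N$, $\xi$ and $0<r<\delta_1/2$ such that
\[
h^*(\xi)>0,\qquad S^m_R\le N\ \text{ on }K:=Z\cap\overline{B_r(\xi)} .
\]
By Lemma~\ref{lem trunc} and \eqref{V}, the function $h_1=(h-(\sup h)V_{\xi,r})_+$ is a subsolution of $F=0$. It vanishes outside $B_r(\xi)$, and $h_1^*=0$ on $\pO\setminus K$. Since $V_{\xi,r}(x)\to0$ as $x\to\xi$, we have $M:=\sup h_1>0$.

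Next consider the sawtooth region
\[
\Sigma=\{z\in\Omega:\dist(z,K)<R_3d(z)\}
\]
and the function $\Psi=\Psi_{m1_\Sigma}$. We claim that $\Psi\le N$. Given $x\in\R^n$, let $\zeta\in K$ be nearest to $x$. If $z\in\Sigma\cap\Gamma_{R_2}(x)$, then
\[
|z-\zeta|\le|z-x|+\dist(x,K)\le2|z-x|+\dist(z,K)<Rd(z).
\]
Hence $\Psi(x)\le S^m_R(\zeta)\le N$, as claimed.

If $h_1(x)>M/2$, then $d(x)<\delta_1/2$, and Lemma~\ref{lem decay} shows that $B_{d(x)/2}(x)\subset\Sigma$. Proposition~\ref{prop lyap} thus gives $L\Psi(x)\ge c\la m\ra(x)$. Adding to $\Psi$ a small multiple of $U-\inf U$, we obtain a bounded function $\Theta\ge0$ with
\[
L\Theta\ge c\tau\quad\text{on }\{h_1>M/2\}.
\]

Choose $\vep>0$ with $\vep\Theta\le M/4$. Put $M_1=\sup_\Omega(h_1+\vep\Theta)\ge M$ and $\eta=\min\{M/4,c\vep\}$, and define
\[
u=(h_1+\vep\Theta-M_1+\eta)_+ .
\]
Then $u\not\equiv0$, $u\le\eta$ and $u\le(h_1-M/2)_+$. If $\phi$ touches $u$ at a point where $u>0$, Lemma~\ref{lem trunc} gives $F[\phi]\le-c\vep\le-u$ there. So $u$ is a subsolution of \eqref{eq}, and $u^*=0$ outside $K\subset E$.
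\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
To see that (ii) implies (i), use Proposition~\ref{prop non} with $w=\min\{\tau,1\}$ and $U=0$, together with \eqref{trunc A}. For the converse, use Proposition~\ref{prop ex} with $m=\tau$ and $U=0$, noting that $\tau\le C\la\tau\ra$ by (F2).
\end{proof}

A central point of \cite{LZ} is that degeneracy creates the implicit boundary condition $u=0$. We can now say exactly where this happens.

\begin{cor}[Implicit boundary condition]\label{cor implicit}
Assume (A) and (F1)--(F3), and let $O\subset\pO$ be relatively open. Then every bounded subsolution of \eqref{eq} satisfies $u^*\le0$ on $O$ if and only if $O\cap\A$ is $F$-null.
\end{cor}
\begin{proof}
Let $O\cap\A$ be null, $u$ a subsolution and $\xi\in O$. For small $r$, Lemma~\ref{lem trunc} shows that $(u-(\sup u_+)V_{\xi,r})_+$ is a subsolution of \eqref{eq}, and it tends to zero on $\pO\setminus O$. It vanishes by Theorem~\ref{thm main}, so $u^*(\xi)\le0$.

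If $O\cap\A$ is not null, there is a subsolution with $\sup u>0$ and $u^*\le0$ outside $O$. It has no positive interior maximum, so $u^*>0$ somewhere on $O$.
\end{proof}

\subsection{The Dirichlet problem}

For $F=aG(\nabla^2u)$ we take $\cL_x=\{d(x)^2\tr(A\nabla^2):\lambda I\le A\le\Lambda I\}$. Then (F3) holds by Lemma~\ref{lem barrier}, so the preceding results apply to both $aG$ and $-a\M^+$. We use the standard comparison, existence, stability and interior H\"older estimates for uniformly elliptic equations \cite{CIL,CC}. We also use the following consequence of the Crandall--Ishii lemma: for continuous $u,v,f_1,f_2$,
\begin{equation}\label{diff}
G(\nabla^2u)\le f_1,\quad G(\nabla^2v)\ge f_2\quad\Longrightarrow\quad-\M^+(\nabla^2(u-v))\le f_1-f_2
\end{equation}
in the viscosity sense.

\begin{proof}[Proof of Theorem~\ref{thm dirichlet}]
After division by $a+\delta$, the regularized equation is uniformly elliptic with bounded continuous coefficients. So $u_\delta$ exists, is unique, and satisfies $|u_\delta|\le M:=\|f\|_\infty+\|g\|_\infty$. The family $\{u_\delta\}$ is locally equicontinuous, and every limit as $\delta\to0$ solves the degenerate equation.

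Let $\xi\in\pO$ and $t>\max\{f(\xi),g(\xi)\}$. For some $r$ independent of $\delta$, the function $(u_\delta-t)_+$ is a subsolution of $-\M^+=0$ in $\Omega\cap B_r(\xi)$ and vanishes on $\pO\cap B_r(\xi)$. By Lemma~\ref{lem decay} it is at most $2MV_{\xi,r}$. With the symmetric estimate, this gives
\begin{equation}\label{between}
\min\{f(\xi),g(\xi)\}-o(1)\le u_\delta(x)\le\max\{f(\xi),g(\xi)\}+o(1)
\end{equation}
as $x\to\xi$, uniformly in $\delta$.

Let $u$ and $v$ be two subsequential limits. Suppose that $g(\xi)\ge f(\xi)$, and fix $\eta>0$. By \eqref{between} there is $r>0$ such that, for all $\delta$, we have $u_\delta\ge f-\eta$ in $\Omega\cap B_r(\xi)$ and $(u-u_\delta)^*\le\eta$ on $\pO\cap B_r(\xi)$. In the open set $\{u-u_\delta>\eta\}\cap B_r(\xi)$ we then have $u>f$, and hence
\[
\frac{f-u}{a}\le\frac{f-u}{a+\delta}\le\frac{f-u_\delta}{a+\delta}.
\]
By \eqref{diff}, $(u-u_\delta-\eta)_+$ is a subsolution of $-\M^+=0$ in $\Omega\cap B_r(\xi)$. Lemma~\ref{lem decay} yields $u-u_\delta\le\eta+2MV_{\xi,r}$. Letting $u_\delta\to v$, we get $(u-v)^*(\xi)\le\eta$. Since $\eta$ is arbitrary and $u,v$ can be interchanged, $u-v\to0$ at $\xi$.

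If $g(\xi)\le f(\xi)$, the same argument applies after a change of signs. So $u-v\to0$ on all of $\pO$, and comparison gives $u=v$. This proves the convergence.

1) By \eqref{diff}, the difference of the regularized solutions with data $g$ and $g'$ is a subsolution of $v-(a+\delta)\M^+(\nabla^2v)=0$. The proof of \eqref{between} shows that $(u_g-u_{g'})^*\le(g-g')_+$. Now apply Theorem~\ref{thm main} to $-a\M^+$ with $E=\{g>g'\}$.

2) We have $u_g\ge0$, and $u_g^*\le g$ by \eqref{between}. If $\A\cap\{g>0\}$ is null, Theorem~\ref{thm main} gives $u_g\equiv0$. Otherwise there is a subsolution $v$ with $\sup v>0$ and $v^*\le0$ on $\{g=0\}$. The set $\{v^*\ge\frac12\sup v\}$ is a compact subset of $\{g>0\}$. So for $t<\sup v$ close to $\sup v$, the subsolution $v_t=(v-t)_+$ satisfies $v_t^*\le g$. Being nonnegative, it is also a subsolution of the regularized equations. Hence $u_g\ge v_t\not\equiv0$.

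3) Let $\xi$ be uniformly accessible, $r<\delta_1$ and $\Psi=\Psi_{\tau1_{B_r(\xi)}}$. If $\zeta\in\pO$ is nearest to $x$, then $\Gamma_{R_2}(x)\subset\Gamma_{2R_2+1}(\zeta)$. Therefore $\sup\Psi\to0$ as $r\to0$. By Proposition~\ref{prop lyap}, $L\Psi\ge c\tau$ in $\Omega\cap B_{r/2}(\xi)$.

Since $d^2G(\nabla^2u_\delta)\le2M\tau$, the function $u_\delta+C\Psi$ is a subsolution of $G=0$ in that set, with $C$ independent of $r$ and $\delta$. Given $\eta>0$, we take $r$ small and apply Lemma~\ref{lem decay} to $(u_\delta+C\Psi-g(\xi)-\eta)_+$. This gives $u_g^*(\xi)\le g(\xi)+\eta$. The lower bound is symmetric. Uniqueness follows from \eqref{diff} and Theorem~\ref{thm main} for $-a\M^+$ with $E=\pO\setminus\A$.
\end{proof}

\begin{rmk}\label{rmk solutions}
Apply part 2) with $g=1$ to $G$ and $\tilde G$. It follows that $u+aG(\nabla^2u)=0$ has the Liouville property exactly when $u\equiv0$ is its only bounded continuous solution. The same is true for the linear equations in Theorem~\ref{thm frac}. There one solves the equation in smooth domains exhausting $\Omega$, with a large constant as data on the rest of $\Omega$; the solutions decrease and stay above any given subsolution. For a general continuous local $F$, Perron's method \cite[Section 4]{CIL} places a possibly discontinuous solution between a subsolution and a constant.
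\end{rmk}

\subsection{Rough coefficients}

For uniformly elliptic operators, (F2) can be replaced by a reverse H\"older inequality. Put $\tau_p=\la\tau^p\ra^{1/p}$.

\begin{thm}[Test for rough coefficients]\label{thm rough}
Let $\Omega$ be a bounded Lipschitz domain and $F[u]=a(x)G(x,\nabla^2u)$, where $G(x,\cdot)$ is uniformly elliptic, $G(x,0)=0$, and $\tau=d^2/a$ is positive, continuous and bounded. There is $p_0\in(0,1]$, depending only on $n,\lambda,\Lambda$, such that
\[
E\cap\A(\tau_{p_0})\text{ is $F$-null}\ \Longrightarrow\ \text{\rm(i)}\ \Longrightarrow\ E\cap\A(\tau_n)\text{ is $F$-null}.
\]
The conclusion of Theorem~\ref{thm main} holds if $\tau_n\le C\tau_{p_0}$. For $G=-\tr$ it holds without this condition.
\end{thm}
\begin{proof}
Choose a smooth $\tilde\tau$ with $\tau\le\tilde\tau\le2\tau$. By exhaustion and the Evans--Krylov theory \cite{CC}, there is a bounded positive classical solution of
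\[
d^2\M^-(\nabla^2U)=U-\tilde\tau\quad\text{in $\Omega$.}
\]
A partition of unity gives a smooth matrix field with $\lambda I\le A\le\Lambda I$ and $d^2\tr(A\nabla^2U)\le U-\tilde\tau/2$. Let $w(x)$ be the smaller of $1$ and $\inf_{B_{d(x)/2}(x)}U$. The weak Harnack inequality \cite[Theorem 9.22]{GT}, used along Harnack chains, shows that $w$ is a Harnack weight. Also $LU\ge w-2\tau$.

We use the following lower bound \cite{Ev,FS}. If $v\ge0$ satisfies a uniformly elliptic inequality $\tr(B\nabla^2v)\le-f\le0$ in a cylinder $Q$, then $\|f\|_{L^{p_0}(Q')}\le C\inf_{Q'}v$ for $Q'\Subset Q$, where $p_0>0$ depends only on the dimension and the ellipticity. Apply it, after scaling, to
\[
v(y,t)=U(y)\cos(t/d(x))\quad\text{in }B_{3d(x)/4}(x)\times(-d(x),d(x)).
\]
The cosine cancels the zero order term, and we obtain $\tau_{p_0}\le Cw$. Thus $\A(w)\subset\A(\tau_{p_0})$, and Proposition~\ref{prop non} gives the first implication.

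For the second, cover $\Omega$ by balls $B_j=B_{d(x_j)/50}(x_j)$ such that the balls $3B_j$ have bounded overlap, and take a subordinate partition of unity $\chi_j$. Solve
\[
\M^+(\nabla^2v_j)=-\chi_j\tilde\tau/d^2\ \text{ in }4B_j,\qquad v_j=0\ \text{ on }\partial(4B_j).
\]
Let $m_j^n$ be the mean of $\tau^n$ over $B_j$. The Alexandrov--Bakelman--Pucci estimate gives $0\le v_j\le Cm_j$. The interior estimates for the homogeneous equation then give $d|\nabla v_j|+d^2|\nabla^2v_j|\le Cm_j$ in $3B_j\setminus2B_j$. Let $\zeta_j$ be standard cutoffs, equal to $1$ on $2B_j$ and supported in $3B_j$. Then $U=-\sum_j\zeta_jv_j$ is bounded, and
\[
LU\ge\tau-C\sum_jm_j1_{3B_j}\ge\tau-C\la\tau_n\ra .
\]
Proposition~\ref{prop ex} with $m=\tau_n$ gives the second implication.

By Fubini's theorem, $\A(\tau_1)=\A$. If $\tau_n\le C\tau_{p_0}$, then $\A(\tau_n)=\A(\tau_{p_0})=\A$. For the Laplacian we take $\cL_x=\{d^2\Delta\}$ and replace $\M^\pm$ by the trace. Green functions are bounded below on compact sets and are smooth off the diagonal, so both arguments work with the exponent $1$. The functions $v_j$ remain bounded because $\tau$ is bounded.
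\end{proof}

\section{Generalization for parabolic equations}\label{sec parabolic}

Let $T>0$ and $\alpha\in\{0,1\}$, and consider
\begin{equation}\label{par}
u_t+\alpha u+F[u]=0\quad\text{in }\Omega\times(0,T).
\end{equation}
A bounded function $u$, upper semicontinuous in $\Omega\times[0,T)$ and zero for $x\notin\Omega$, is a subsolution if
\[
\varphi_t(x,t)+\alpha u(x,t)+F[\varphi(\cdot,t)](x)\le0
\]
whenever $\varphi\ge u$ with equality at $(x,t)\in\Omega\times(0,T)$. Here $\varphi$ is $C^2$ near $(x,t)$ and $\varphi(\cdot,t)$ is a test function at $x$. The reduction to the elliptic case below follows the idea of the weak maximum principle in \cite{PRS}.

\begin{thm}[Parabolic Feller-type test]\label{thm par}
Assume (A) and (F1)--(F3). Every bounded subsolution of \eqref{par} with $u(\cdot,0)\le0$ is nonpositive if and only if $\A$ is $F$-null.
\end{thm}
\begin{proof}
Suppose that such a subsolution is positive somewhere. For small $\vep>0$, the function
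\[
v(x)=\sup_{0\le t<T}\Big(u(x,t)-\frac\vep{T-t}\Big)_+
\]
is upper semicontinuous in $\Omega$, and $M=\sup v>0$. Where $v(x)>0$, the supremum is attained at some $t\in(0,T)$. If $\phi$ touches $v$ at such an $x$, then $\phi+\vep/(T-t)$ touches $u$, and so $F[\phi](x)\le-\vep/T^2$. Hence $(v-M+\eta)_+$ with $\eta=\min\{M,\vep/T^2\}$ is a nonzero nonnegative subsolution of \eqref{eq}. By Theorem~\ref{thm main}, $\A$ is not null.

Conversely, if $\A$ is not null, then \eqref{eq} has a subsolution $v$ with $M=\sup v>0$. Put
\[
p(t)=\tfrac M2(1-e^{-t}),\qquad u(x,t)=(v(x)-M+p(t))_+ .
\]
Then $u(\cdot,0)=0$ and $u\not\equiv0$. At a touching point with $u=0$ we have $\varphi_t=0$ and $F[\varphi(\cdot,t)]\le0$. At a touching point with $u>0$ we have $v>M/2$, and therefore
\[
\varphi_t+\alpha u+F[\varphi(\cdot,t)]\le p'+p-M/2=0 .
\]
So $u$ is a subsolution of \eqref{par}.
\end{proof}

\section{Examples}\label{sec example}

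We begin with three situations in which the barrier exists.

\begin{lem}[Sufficient conditions for the barrier]\label{lem barrier}
Condition (F3) holds in each of the following cases.
\begin{enumerate}
\item[1)] Every ball $B_r(\xi)$ with $\xi\in\pO$ and $r\le D$ contains a point at distance at least $c_0r$ from $\Omega$. Near $\pO$ we have $k=0$, $A\ge\lambda d^2I$ and $|b|\le\kappa d$, where $\kappa=\kappa(n,\lambda,\Lambda,c_0)>0$ is small.
\item[2)] $\Omega$ is of class $C^2$, and near $\pO$ we have $k=0$ and $d\la b,\nabla d\ra\le\la A\nabla d,\nabla d\ra-cd^2$.
\item[3)] $\Omega$ is of class $C^2$, $1/2<s<1$, and $L$ is a positive constant multiple of $-d^{2s}(-\Delta)^s_\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
1) Scale so that $D=1$, and let $e(z)=\dist(z,\Omega)$. Fix $p>n+1$ so large that $\tr(A\nabla^2|x-z|^{-p})\ge d^2|x-z|^{-p-2}$ for all admissible $A$. For $0<\theta<1$ set
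\[
H(x)=\frac1\theta+\int_{\{0<e<2\}}\frac{e(z)^{p-n-\theta}}{|x-z|^p}\,dz .
\]
Since $|x-z|\ge\max\{d(x),e(z)\}$, we have $H\le Cd^{-\theta}/\theta$ and $|\nabla H|\le Cd^{-\theta-1}$. For each $j$ with $d(x)\le2^{-j}\le1$, an exterior ball of radius comparable to $2^{-j}$ contributes at least $c2^{j\theta}$ to the integral. Summing over $j$ gives $H\ge cd^{-\theta}/\theta$, and the smallest of these balls gives $\tr(A\nabla^2H)\ge cd^{-\theta}$. All constants are independent of $\theta$. For $\rho=1/H$ it follows that
\[
L\rho=-H^{-2}\Big(LH-\frac2H\la A\nabla H,\nabla H\ra\Big)\le-H^{-2}d^{-\theta}(c-C\kappa-C\theta).
\]
This gives (F3) for small $\kappa$ and $\theta$.

In the other two cases take $\rho=\tilde d^{\,\theta}$, where $\tilde d$ is $C^2$ in $\Omega$, comparable to $d$, and equal to $d$ near $\pO$. In case 2), direct computation gives $L\rho\le\theta\rho(Cd+\Lambda\theta-c)$ near $\pO$, and we take $\theta$ small.

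In case 3), take $0<\theta<2s-1$ and rescale by $d(x)$ around $x$. By dominated convergence, as $d(x)\to0$ the quotient $L\rho/\rho$ tends uniformly to a positive multiple of
\[
\mathrm{p.v.}\int_0^\infty\frac{t^\theta-1}{|t-1|^{1+2s}}\,dt=\int_0^1\frac{(t^\theta-1)(1-t^{2s-1-\theta})}{(1-t)^{1+2s}}\,dt<0 .
\]
This one-dimensional computation is taken from \cite{BBC}.
\end{proof}

\begin{example}[Laplace-type equations]
In a Lipschitz domain, a Borel set is null for the Laplacian exactly when it has zero surface measure \cite{Da}. For a Harnack weight $a$, the equation $u-a\Delta u=0$ therefore has the Liouville property if and only if the integral in \eqref{feller} diverges for almost every $\xi$. In a $C^2$ domain, Theorem~\ref{thm main} also applies after adding a drift $-\la b,\nabla u\ra$, provided that $|b|\le Ca/d$ and $\limsup_{d\to0}d\la b,\nabla d\ra/a<1$.
\end{example}

\begin{example}[Isaacs equations with a prescribed accessible set]
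Let $\Omega$ be Lipschitz, let $K\subset\pO$ be nonempty and compact, and put
\[
a(x)=\frac{d(x)^2}{\dist(x,K)} .
\]
Then $\tau=\dist(\cdot,K)$ is a Harnack weight and $\A=K$. So for any uniformly elliptic Isaacs operator $G$ with $G(x,0)=0$, the equation $u+aG(x,\nabla^2u)=0$ has the Liouville property exactly when $K$ is null for $G$ and $\tilde G$. In cones at points of $K$ the coefficient is comparable to $d$, so the degeneracy condition of \cite{LZ} fails.

Suppose that $K$ is porous, that is, every ball $B_r(\xi)$ with $\xi\in K$ and $r\le D$ contains a boundary point at distance at least $cr$ from $K$. Then $K$ is null for every such $G$; compare \cite{Ma}. To see this, let $h\ge0$ be a subsolution with $h^*=0$ off $K$ and $M=\sup h>0$. By Lemma~\ref{lem decay} and porosity, each point where $h>M/2$ is joined by a Harnack chain of bounded length to a ball on which $h\le M/2$. The weak Harnack inequality for $M-h$ gives $h\le(1-c)M$ everywhere, a contradiction.

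The answer can depend on the operator and on the sign of the solution. By \cite{MMS}, the boundary of a suitable smooth planar domain contains a compact set $K$ of zero length that has positive harmonic measure for a uniformly elliptic operator in nondivergence form. Choose $\lambda\le1\le\Lambda$ as ellipticity constants for this operator. Then $K$ is not null for $-\M^+$, but it is null for $-\Delta$ and for $-\M^-$. Hence $u-a\Delta u=0$ has only the trivial bounded solution. In contrast, $u-a\M^+(\nabla^2u)=0$ has nonzero bounded solutions, and all of them are nonnegative.
\end{example}

\begin{example}[The barrier cannot be omitted]
Let $\Omega=(-1,1)$ and $\ell=\log(1/d)$. Take $F=-L/\tau$, where near the endpoints
\[
L\phi=d^2\phi''+(1-2/\ell)\,d\,d'\phi',\qquad\tau=\ell^{-2},
\]
and the coefficients are extended continuously with $\tau>0$. Conditions (F1) and (F2) hold. Moreover $\A=\pO$, which is not null. On functions of $\ell$ we have $L=\partial_\ell^2+(2/\ell)\partial_\ell$, so $L\log\ell=\tau$ near the endpoints. The proof of Proposition~\ref{prop non}, with $\Phi=\log\ell$ near $\pO$, shows that the Liouville property nevertheless holds. Note that $L(1/\ell)=0$, so a logarithmic barrier is not enough for the test.
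\end{example}

It remains to treat the fractional Laplacians. Both operators satisfy (F1) with $\sigma=2s$, $\beta=1$ and $\tau$ a constant multiple of $d^{2s}/a$.

\begin{proof}[Proof of Theorem~\ref{thm frac}]
1) By Theorem~\ref{thm main} and Lemmas~\ref{lem cone} and~\ref{lem barrier}, it suffices to show that $\A$ is null exactly when $\cH^{n-1}(\A)=0$. Passing from $h$ to $(h-t)_+$ shows that a set is null if and only if all its compact subsets are. So consider a nonempty compact set $K\subset\pO$.

Chen and Kim \cite{CK} prove that the Martin kernel $P(x,\zeta)$ of $(-\Delta)^s_\Omega$ is continuous on $\Omega\times\pO$, is harmonic in $x$, and is comparable to
\[
d(x)^{2s-1}|x-\zeta|^{2-n-2s}.
\]
By interior regularity it is a classical solution in $x$. If $\cH^{n-1}(K)>0$, then $\int_KP(\cdot,\zeta)\,d\cH^{n-1}$ is a bounded solution that tends to zero off $K$. It is bounded away from zero along the normal at each density point of $K$. So $K$ is not null.

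If $\cH^{n-1}(K)=0$, choose a lower semicontinuous $\varphi\ge1$ in $L^1(\pO)$ with $\varphi=\infty$ on $K$. Then $v=\int P(\cdot,\zeta)\varphi(\zeta)\,d\cH^{n-1}$ is an integrable solution, is bounded below by a positive constant, and tends to $\infty$ at $K$. Let $h$ be a subsolution with $h^*\le0$ off $K$, and let $\vep>0$. Then $(h-\vep v)^*<0$ on $\pO$.

Suppose that $h-\vep v$ has a positive maximum $M$ at $x\in\Omega$. The function $\phi$ equal to $\vep v+M$ near $x$ and to $h$ elsewhere touches $h$ at $x$. It lies below $\vep v+M$ in $\Omega$, strictly so near $\pO$. Thus $(-\Delta)^s_\Omega\phi(x)>0$, a contradiction. Hence $h\le\vep v$ for all $\vep$, and $K$ is null.

2) For $\mu\ge2s$ we have $\inf\tau>0$, and Remark~\ref{rmk nobarrier} applies.

Next fix $q\in(n-2s,n)$. Let $K$ be a product of self-similar Cantor sets of total dimension $q$, and let $\Omega=B\setminus K$ for a large open ball $B$. This is a domain satisfying (A). Given $\mu<2s$, choose $p$ with $\max\{n-2s,\,q+\mu-2s\}<p<q$, and set
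\[
v(x)=\int_K|x-\zeta|^{-p}\,d\cH^q(\zeta).
\]
This function is continuous in $\R^n$ and vanishes at infinity. Since $n-2s<p<n$, we have $(-\Delta)^s|x|^{-p}=-c|x|^{-p-2s}$ with $c>0$. Hence $(-\Delta)^sv<0$ off $K$, and $v$ attains its maximum only on $K$. Near $K$,
\[
d^\mu(-\Delta)^sv\le-cd^{\mu+q-p-2s}\le-c .
\]
As $|K|=0$, the function $(v-\max v+\eta)_+1_\Omega$ is a nonzero nonnegative subsolution for small $\eta>0$.

Finally let $\Omega$ be Lipschitz, and suppose that a subsolution $u$ has $M=\sup u>0$. For small $\vep>0$ choose $x$ with $u(x)>M-\vep$, and put $\chi=1-\omega_{x,d(x)/2}$. The maximum $M_1>M$ of $u+2\vep\chi$ is attained at some $y\in B_{d(x)/2}(x)$, where $u(y)>0$. Then $\phi=M_11_\Omega-2\vep\chi$ touches $u$ at $y$. Because the complement of $\Omega$ has positive density at every scale,
\[
(-\Delta)^s\phi(y)\ge(cM-C\vep)\,d(x)^{-2s}>0 .
\]
This contradicts the subsolution inequality for every $\mu$.
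\end{proof}

Two questions remain open. For a general nonlinear operator we do not know an exact test for coefficients that satisfy neither (F2) nor the reverse H\"older inequality of Theorem~\ref{thm rough}. It would also be interesting to find the correct form of the test when, as in the last example, the operator has only a logarithmic barrier.

\end{document}
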